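\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tR}{\widetilde{\mathcal{R}}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\hT}{\widehat{T}}
\DeclareMathOperator{\Frac}{Frac}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{\bf Bispectrality and ellipticity for generalized eigenvalue problems of any order
and in any number of variables}
\author{Claude}
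\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule
\begin{abstract}
We consider infinite families of functions whose recurrence relations and difference
equations are generalized eigenvalue problems. The orders and the number of variables are
arbitrary, and the coefficients are only required to be meromorphic in the variables. It is
proved that the grid is necessarily parametrized by abelian functions or their
degenerations, the shifts being translations on a commutative algebraic group. The skew
field generated by the bispectral operators is identified. For rational functions of one
variable, the grid, the poles, the eigenvalues and the coefficients of the difference
equation are all shown to come from a single elliptic curve, or from its trigonometric or
rational degeneration, with a single step.
\\[.5em]
\end{abstract}
\hrule

\section{Introduction}

The Askey scheme \cite{KLS} owes its standing to theorems which show that it is complete.
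Polynomials that obey a three-term recurrence relation and a three-term difference equation
must live on a grid that is at most $q$-quadratic, and must descend from the Askey--Wilson
polynomials \cite{Leonard,VZ}. For differential operators of any order, Duistermaat and
Gr\"unbaum showed that bispectrality forces the coefficients, once normalized, to be
rational \cite{DG}.

For biorthogonal rational functions (BRF), the two equations become generalized eigenvalue
problems (GEVP) \cite{Zhedanov}. Examples are Wilson's ${}_{10}\phi_9$ functions
\cite{Wilson} and the elliptic functions of Spiridonov and Zhedanov \cite{SZ,Essays}, which
Rains extended to several variables \cite{Rains}. A program to build an Askey scheme for BRF,
together with the algebras that encode it, has treated the Hahn case \cite{TVZ}, the
$q$-Hahn case \cite{BGVZ} and more recently the Wilson and Racah cases \cite{CTVZ,Racah}. The
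study of the $q$-Hahn case by Bussi\`ere, Gaboriaud, Vinet and Zhedanov is our starting point.

One then wants to know where such a scheme stops. The ${}_{10}\phi_9$ functions were believed
to be at its top until the elliptic ones were found (see \cite{Scheme}). Could equations of
higher order, or in more variables, lead to curves of higher genus, or to grids that obey no
algebraic relation at all? Spiridonov and Zhedanov proved that the elliptic grids are the
most general ones on which rational functions admit a lowering divided difference operator
\cite{SZ2}. For three-term equations, a classification problem was posed through Leonard
trios in \cite{Trios}, and solved there for a class built from $q$-Racah polynomials. We know
of no earlier restriction on the grid for GEVP of arbitrary order.

We show here that there is no further level. In one variable the grid is elliptic,
trigonometric or rational, whatever the orders of the equations. In $d$ variables it comes
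from translations on a commutative algebraic group of dimension $d$. We also describe the
bispectral algebra of all such families at once, at the level of fractions.

Attaching an algebra of operators to a bispectral function is a standard idea \cite{BHY}. The
difficulty with a GEVP $YU=\lambda XU$ is that $X^{-1}Y$ is an infinite series in the shifts,
so that the usual arguments based on its order are lost. We use instead the skew field that
it generates together with the grid. This skew field is shown to contain the symmetric
functions of certain shifts of the grid, and a count of dimensions shows that it cannot
contain many functions. The skew fields that emerge are twisted versions of those attached to
the Galois rings of Futorny and Ovsienko \cite{FO}. Almost invariant subspaces were used for
skew fields by Elek \cite{Elek}, and the passage from subspaces to sets of leading exponents
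in isoperimetric inequalities is found in the work of Gromov \cite{Gromov}.

The paper is organized as follows. The setting and the main theorem are given in
Section~\ref{sec:setting}. The structure of the bispectral skew field is obtained in
Section~\ref{sec:algebra}, and its action on the functions is studied in
Section~\ref{sec:action}. A bound on degrees is derived in Section~\ref{sec:degrees} and leads
to the main theorem in Section~\ref{sec:groups}. Section~\ref{sec:one} is devoted to rational
functions of one variable. We close with the questions that remain.

\section{Two sets of generalized eigenvalue problems}\label{sec:setting}

Let $K$ be the field of meromorphic functions on $\C^d$. For $j\in\Z^d$ we write
$\sigma^jf(x)=f(x+j)$, and we denote by $T^j$ the corresponding shift operator, so that
$T^jf=\sigma^j(f)T^j$. The difference operators form the noetherian domain
$\cR=\bigoplus_jKT^j$. Its skew field of fractions $\cD=\Frac\cR$ embeds in the iterated
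Laurent series in the shifts, so each $u\in\cD$ has an expansion $\sum u_jT^j$ with
$u_j\in K$. For a subgroup $\Gamma\subset\Z^d$ we put $\cR_\Gamma=\bigoplus_{j\in\Gamma}KT^j$.

The degrees $n$ run over the set $\Lambda$ of integer points of a convex polyhedral cone in
$\mathbb{R}^d$ with nonempty interior, for instance $\mathbb{N}^d$ or the partitions with at
most $d$ parts. We put $\Lambda_N=\Lambda\cap[-N,N]^d$.

\begin{defi}\label{def:bisp}
A family $U_n\in K$, $n\in\Lambda$, linearly independent over $\C$, is called bispectral with
grid $\mu=(\mu_1,\dots,\mu_d)\in K^d$ if the following conditions hold.
\begin{itemize}
\item[(a)] No nonzero $j\in\Z^d$ is a period of $\mu$, and $\mu_1,\dots,\mu_d$ are
algebraically independent over the field of $\Z^d$-periodic functions.
\item[(b)] For each $i$ there is a finite set $J\subset\Z^d$ and a recurrence relation
\begin{align}\label{eq:rec}
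 \sum_{j\in J}b_{n,j}\,U_{n+j}(x)=\mu_i(x)\sum_{j\in J}c_{n,j}\,U_{n+j}(x),
 \qquad b_{n,j},c_{n,j}\in\C,
\end{align}
in which $(b_{n,j},c_{n,j})\neq(0,0)$ for the lexicographically largest $j\in J$. It is
required for $n\in\Lambda$ outside a set that has $O(N^{d-1})$ points in $\Lambda_N$.
\item[(c)] There are difference equations
\begin{align}\label{eq:diff}
 Y_l\,U_n=\lambda_{l,n}\,X_l\,U_n\quad(n\in\Lambda),
 \qquad X_l,Y_l\in\cR,\quad X_l\neq0,\quad\lambda_{l,n}\in\C,
\end{align}
that involve all directions: there is no subgroup $\Gamma$ of rank less than $d$ such that
all the $V_l=X_l^{-1}Y_l$ lie in $\Frac\cR_\Gamma$.
\end{itemize}
The bispectral skew field $\cE\subset\cD$ is the one generated by $\C$, the $\mu_i$ and the
$V_l$.
\end{defi}

\begin{rmk}
For $d=1$ and a single equation \eqref{eq:diff}, condition (a) says that $\mu$ has no nonzero
integer period, and (c) says that $X^{-1}Y$ is not a function. The latter cannot be dropped.
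For any $\mu$, the functions $U_n=1/(\mu-\lambda_n)$ satisfy
\begin{align*}
 (\mu-\lambda_{n+1})U_{n+1}=(\mu-\lambda_n)U_n,\qquad (T-1)\mu\,U_n=\lambda_n(T-1)U_n.
\end{align*}
\end{rmk}

Our main result can now be stated. Group laws are written additively.

\begin{thm}\label{thm:main}
Let $(U_n)$ be a bispectral family. There exist a subgroup $\Gamma$ of finite index in $\Z^d$,
a connected commutative algebraic group $G$ of dimension $d$, an injective homomorphism
$\eta:\Gamma\to G$ with Zariski dense image, and a meromorphic map $\zeta$ from $\C^d$ to $G$
with
\begin{align}
 \zeta(x+j)=\zeta(x)+\eta(j),\qquad j\in\Gamma,
\end{align}
such that the field $F\subset K$ of rational functions of $\zeta$ has the following
properties.
\begin{itemize}
\item[(i)] The functions $\mu_1,\dots,\mu_d$ belong to $F$.
\item[(ii)] There are operators $\hT_j=r_jT^j$, $r_j\in K^*$, such that
$\tR=\bigoplus_{j\in\Gamma}F\hT_j$ is a ring and
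\begin{align}
 \cE=(\Frac\tR)^W .
\end{align}
Here $W$ is a finite subgroup of $GL(\Gamma)$ which acts on $\tR$ by automorphisms, and acts
faithfully on $F$ through affine transformations of $G$.
\item[(iii)] If the $U_n$ are rational functions of $\mu$, then $\C(\mu)=F^W$, one can take
$\hT_j=T^j$, and $w(fT^j)=w(f)T^{wj}$.
\end{itemize}
\end{thm}

The rational functions on $G$ are the abelian functions when $G$ is compact, and their
degenerations otherwise. For example, the grid of the functions of Rains corresponds to the
$d$-th power of an elliptic curve, with $W$ the hyperoctahedral group.

Since $\C$ is uncountable, (a) allows us to fix a linear combination $z$ of the $\mu_i$ whose
shifts $\sigma^jz$ are all distinct. Comparing expansions, we see that for $u\in\cD$
\begin{align}\label{eq:eigen}
 uz=\sigma^j(z)\,u\quad\Longrightarrow\quad u\in KT^j .
\end{align}

\section{The structure of the bispectral skew field}\label{sec:algebra}

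The functions $U_n$ play no role in this section.

\begin{prop}\label{prop:structure}
Let $\cE\subset\cD$ be any skew field containing $\C$ and $z$. Put $F_0=\cE\cap K$ and
$\cS=\cE\cap\cR$. There is a subgroup $\Gamma\subset\Z^d$ with the following properties.
\begin{itemize}
\item[(i)] The field $F$ generated by the $\sigma^jF_0$, $j\in\Gamma$, is a finite Galois
extension of $F_0$. Its Galois group $W$ embeds in $GL(\Gamma)$, in such a way that
$w\sigma^jw^{-1}=\sigma^{wj}$ on $F$.
\item[(ii)] $\tR=F\cS$ is a ring of the form $\bigoplus_{j\in\Gamma}F\hT_j$, with
$\hT_j\in K^*T^j$.
\item[(iii)] $W$ extends to a group of automorphisms of $\tR$ fixing $\cS$, and
$\cE=(\Frac\tR)^W$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: linear disjointness.} We claim that $K\otimes_{F_0}\cE$ is a simple
$(K,\cE)$-bimodule. In a nonzero sub-bimodule take $\xi=\sum_{i=1}^sf_i\otimes e_i\neq0$ with
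$s$ minimal. The $f_i$ are then independent over $F_0$, and we may assume $e_1=1$. The element
$z\xi-\xi z=\sum f_i\otimes(ze_i-e_iz)$ is shorter, hence zero. By \eqref{eq:eigen} every
$e_i$ lies in $F_0$. So $\xi=f\otimes1$, which generates the whole bimodule. It follows that
multiplication is an isomorphism
\begin{align}\label{eq:disjoint}
 K\otimes_{F_0}\cE\simeq K\cE\subset\cD .
\end{align}

\emph{Step 2: the lattice.} Each $B_j=T^jK\cE$ is also a simple $(K,\cE)$-bimodule. By
\eqref{eq:eigen}, an isomorphism $B_i\to B_j$ sends $T^i$ into $K^*T^i$, and then $B_i=B_j$.
Define
\begin{align}
 \Gamma=\{j\in\Z^d:\ B_j=B_0\}.
\end{align}
This is a subgroup. The $B_j$, $j\in\Z^d/\Gamma$, are simple and pairwise non-isomorphic, so
their sum is direct. In particular $\cS\subset\cR_\Gamma$. Given $e\in\cE$, write $be=a$ with
$a,b\in\cR$, $b\neq0$. The parts of $a$ and $b$ supported on any one coset of $\Gamma$ satisfy
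the same relation. After multiplying on the left by a shift, we obtain
\begin{align}\label{eq:fraction}
 be=a,\qquad a,b\in\cR_\Gamma,\quad b\neq0 .
\end{align}

\emph{Step 3: difference operators in $\cE$.} For $j\in\Gamma$ write
$T^j=\sum_{i=1}^sf_ie_i$ with $f_i\in K$, $e_i\in\cE$ and $s$ minimal, and let
$M=\sum F_0e_i$. For $g\in F_0$ we have $\sum f_ie_ig=\sigma^j(g)T^j\in KM$, so $e_ig\in M$ by
\eqref{eq:disjoint}. Thus $KM$ is a left $K$-space of dimension $s$, stable under right
multiplication by $F_0$.

The coefficient of $T^l$ is a linear form on $KM$. When nonzero, it is an eigenform of right
multiplication by $z$, with eigenvalue $\sigma^lz$. These eigenvalues are distinct, so the
form is nonzero only for $l$ in a set $I$ with at most $s$ elements. Comparing dimensions
gives
\begin{align}\label{eq:KM}
 KM=\bigoplus_{l\in I}KT^l,\qquad j\in I\subset\Gamma .
\end{align}
Hence $M\subset\cS$, and $\cR_\Gamma=K\cS\simeq K\otimes_{F_0}\cS$. Expanding $a$ and $b$ of
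\eqref{eq:fraction} in a basis of $K$ over $F_0$, we find that every element of $\cE$ is a
left fraction of elements of $\cS$.

\emph{Step 4: the Galois group.} Right multiplication by $F_0$ on $M$ is given by commuting
matrices over $F_0$. By \eqref{eq:KM}, their joint eigenvalues are the embeddings
$\sigma^l|_{F_0}$, $l\in I$. So these embeddings take values algebraic over $F_0$, they are
permuted by every $F_0$-embedding of $F$ in an algebraic closure of $K$, and they have
eigenvectors $\hT_l\in K^*T^l$ in $FM$. It follows that
$F\cS=\bigoplus_{j\in\Gamma}F\hT_j$ and that $F/F_0$ is Galois. Its group $W$ acts faithfully
on the set $\Gamma$, with finite orbits, through
\begin{align}
 w\circ\sigma^j|_{F_0}=\sigma^{wj}|_{F_0}.
\end{align}

To see that this action is linear we use an argument familiar for Cayley graphs \cite{MMV}.
The automorphism $\sigma^{-wi}w\sigma^i$ of $F$ fixes $F_0$ and so belongs to $W$. Therefore
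\begin{align}\label{eq:lip}
 w(i+j)-w(i)\in Wj,\qquad i,j\in\Gamma .
\end{align}
Fix an orbit $I$ of $W$. By \eqref{eq:lip}, $W$ permutes the paths in $\Gamma$ whose steps lie
in $I$. Let $j$ be a vertex of the convex hull of $I$. Then $(i,i+j,i+2j)$ is the only
two-step path between its ends. Its image under $w$ has the same property, so the two steps of
the image are equal, since otherwise they could be exchanged. Thus $l\mapsto w(i+lj)$ is an
arithmetic progression. By \eqref{eq:lip}, $w(i+lj)-w(lj)$ stays in the finite set $Wi$, so
the difference of this progression is $w(j)$. Hence $w(i+j)=w(i)+w(j)$ for all $w$ and $i$.
For any other element $w'j$ of $I$ we get
\begin{align*}
 w(w'i+w'j)=ww'(i+j)=w(w'i)+w(w'j).
\end{align*}
So $W\subset GL(\Gamma)$, and $W$ is finite because the vectors of a basis have finite orbits.
The automorphisms $w\sigma^j$ and $\sigma^{wj}w$ agree on each $\sigma^iF_0$, which completes
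the proof of (i).

\emph{Step 5: invariants.} The space $\tR=F\cS$ is stable under right multiplication by $\cS$,
and by $F$ since $\hT_jF=F\hT_j$. This gives (ii). Let $w\in W$ act on
$F\cE\simeq F\otimes_{F_0}\cE$ as $w\otimes1$. This commutes with right multiplication by
$\cE$, so $w(\hT_j)\in F\hT_{wj}$ by \eqref{eq:eigen}. For $f\in F$ we then have
\begin{align*}
 w(\hT_jf)=w(\sigma^jf)\,w(\hT_j)=\sigma^{wj}(wf)\,w(\hT_j)=w(\hT_j)\,w(f),
\end{align*}
so $w$ is a ring automorphism of $\tR$.

Finally, $F\cE=\tR\cE$ is a right $\cE$-space of dimension $|W|$. Left multiplication by a
nonzero element of $\tR$ is injective on it, hence bijective. Together with Step 3 this gives
$F\cE=\Frac\tR$. The extension of $w$ to $\Frac\tR$ fixes the fractions of elements of $\cS$,
that is $\cE$. It therefore equals $w\otimes1$, and the invariants of $W$ are $\cE$.
\end{proof}

From now on $\cE$ is the bispectral skew field of a bispectral family, and we keep the
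notation of Proposition~\ref{prop:structure}. By condition (c), $\Gamma$ has finite index in
$\Z^d$.

\section{Action of the operators on the functions $U_n$}\label{sec:action}

Let $P_N$ be the span over $\C$ of the $U_n$, $n\in\Lambda_N$. Its dimension is asymptotic to
a positive multiple of $N^d$. We shall say that a property holds on \emph{most of} $P_N$ if it
holds on a subspace of codimension $o(N^d)$. We use the same expression for other sequences of
spaces.

\begin{prop}\label{prop:rank}
For each $i$, the subspace $P'_N=\{f\in P_N:\mu_if\in P_N\}$ has codimension $O(N^{d-1})$, and
the span of $P_N$ over the field $\C(\mu_i)$ has dimension $O(N^{d-1})$.
\end{prop}

\begin{proof}
For all but $O(N^{d-1})$ points $n\in\Lambda_N$, relation \eqref{eq:rec} provides a pair
$(f,\mu_if)$ in $P_N\oplus P_N$. These pairs are independent, because their lexicographically
last indices are distinct. This proves the first claim.

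The $\C(t)$-linear map $P'_N\otimes\C(t)\to P_N\otimes\C(t)$ given by
$f\mapsto\mu_if\otimes1-f\otimes t$ is injective, as the top power of $t$ shows. Its image
lies in the kernel of the surjection $P_N\otimes\C(t)\to\C(\mu_i)P_N$, $t\mapsto\mu_i$. The
second claim follows.
\end{proof}

\begin{prop}\label{prop:kernel}
The kernel on $P_N$ of a nonzero operator $A\in\cR$ has dimension $o(N^d)$.
\end{prop}

\begin{proof}
Fix a large cube $Q=\{1,\dots,t\}^d$. Let $P''$ be the set of $f$ such that $z^lf\in P_N$ for
$0\le l<t^d$. By Proposition~\ref{prop:rank}, it has codimension $O(N^{d-1})$ in $P_N$. We
only use points $x$ such that, on $x+\Z^d$, the elements of $P_N$ are holomorphic, $z$ is
holomorphic and injective, and the nonzero coefficients of $A$ are holomorphic and do not
vanish. This excludes countably many proper analytic subsets.

Suppose that $x_1,\dots,x_s$ are such that the values of $f\in P_N$ on the cubes $x_a+Q$ can
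be prescribed at will, and that $st^d<\dim P''$. Some nonzero $f\in P''$ vanishes on all these
cubes. Choose $x_{s+1}$ so that $f$ has no zero on $x_{s+1}+Q$. The functions $p(z)f$ with
$\deg p<t^d$ lie in $P_N$, vanish on the old cubes, and take arbitrary values on the new one.
Starting from $s=0$, we can therefore continue until $st^d\geq\dim P''$.

There are at least $(t-c)^d$ points $j$ such that $j+\operatorname{supp}A\subset Q$, where $c$
depends only on $A$. The values $(Af)(x_a+j)$ at these points are linear forms in the values
of $f$ on the cubes, and they are independent by triangularity. So $A$ has rank at least
$(1-c/t)^d\dim P''$ on $P_N$. Let $N\to\infty$, and then $t\to\infty$.
\end{proof}

The elements of $\cS$ are built from the $\mu_i$ and $V_l$ by operations that include
inversion. They nevertheless act on the $U_n$, in the following sense.

\begin{prop}\label{prop:action}
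Every operator $e\in\cS$ maps most of $P_N$ into $P_N$.
\end{prop}

\begin{proof}
Let $\cH$ be the space of sequences of $\C$-linear maps $P_N\to K$, and $\cA$ the ring of
sequences of endomorphisms of $P_N$, both taken modulo the sequences of rank $o(N^d)$. Then
$\cH$ is an $(\cR,\cA)$-bimodule. Let $\iota\in\cH$ be the class of the inclusions. Let $\cT$
be the kernel of $\cH\to\cD\otimes_\cR\cH$. It is the sub-bimodule of elements annihilated by
some nonzero operator. By Proposition~\ref{prop:kernel}, $\iota\alpha\in\cT$ implies
$\alpha=0$.

Consider the $u\in\cD$ such that
\begin{align}\label{eq:alpha}
 u\,\iota=\iota\,\alpha_u\quad\text{in }\cD\otimes_\cR\cH
\end{align}
for some $\alpha_u\in\cA$, which is then unique. They form a ring, on which
$u\mapsto\alpha_u$ is a homomorphism. If $u\neq0$, then \eqref{eq:alpha} gives
$a\iota=b\iota\alpha_u$ in $\cH$ for some nonzero $a,b\in\cR$.
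Proposition~\ref{prop:kernel}, applied to $a$, shows that $\alpha_u$ has corank $o(N^d)$. So
$\alpha_u$ is invertible in $\cA$, and $u^{-1}\iota=\iota\alpha_u^{-1}$. Our ring is thus a
skew field. It contains the $\mu_i$ by Proposition~\ref{prop:rank} and the $V_l$ by
\eqref{eq:diff}, so it contains $\cE$.

For $e\in\cS$ put $\partial e=e\iota-\iota\alpha_e\in\cT$. We must show that $\partial e=0$.
One has
\begin{align}
 \partial(ee')=e\,\partial e'+(\partial e)\,\alpha_{e'},\qquad\partial z=0,
\end{align}
the second equality coming from Proposition~\ref{prop:rank}. Introduce the commuting
$K$-linear maps $\Pi_j(h)=h\alpha_z-\sigma^j(z)h$ of $\cT$. They are injective. Indeed, if
$h\neq0$ and $\Pi_jh=0$, then the $T^lh$ are eigenvectors of right multiplication by
$\alpha_z$ with the distinct eigenvalues $\sigma^{j+l}z$. They are then independent over $K$,
which contradicts $h\in\cT$.

If $e\in F_0$, then $\Pi_0(\partial e)=\partial(ez-ze)=0$, and so $\partial e=0$. For a
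general $e\in\cS$, choose a finite $W$-stable set $I\subset\Gamma$ containing its support. The
polynomial $\prod_{j\in I}(t-\sigma^jz)=\sum p_lt^l$ has its coefficients in $F_0$, and
$\sum p_l\,e\,z^l=0$. Applying $\partial$ gives $\prod_{j\in I}\Pi_j(\partial e)=0$, whence
$\partial e=0$.
\end{proof}

\section{A bound on degrees}\label{sec:degrees}

We now show that $F$ is small. The tool is a linear analogue of the Loomis--Whitney inequality
\cite{LW}. That inequality states that $|\Sigma|^{d-1}\le\prod_i|\pi_i\Sigma|$ for a finite
nonempty set $\Sigma\subset\Z^d$, where $\pi_i$ forgets the $i$-th coordinate.

\begin{prop}\label{prop:LW}
Let $f_1,\dots,f_d\in K$ be algebraically independent over $\C$, and let $g_1,\dots,g_s\in K$
be linearly independent over $L=\C(f_1,\dots,f_d)$. Let $P\subset K$ be a nonzero
finite-dimensional $\C$-space whose span over $\C(f_i)$ has dimension at most $r$ for each
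$i$. Then
\begin{align}\label{eq:LW}
 \dim(g_1P+\dots+g_sP)\ \geq\ s\left(\frac{\dim P}{r}\right)^{d}.
\end{align}
\end{prop}

\begin{proof}
Take indeterminates $y_1,\dots,y_d$ and put $k=\C(y)$, $t_i=y_i-f_i$. For a nonzero polynomial
in $K[t]$, let $\nu\in\Z^d$ be the exponent of its lexicographically least monomial, and call
the coefficient of this monomial its leading coefficient. Both notions extend multiplicatively
to $K(t)=K(y)$. A nonzero $p\in\C[y]$ has $\nu=0$ and leading coefficient $p(f)\neq0$. So the
valuation $\nu$ is trivial on $k$, and the leading coefficient identifies $k$ with $L$.

The $k$-space $kP$ has dimension $\dim P$. For $\alpha\in\Z^d$, the leading coefficients of
its elements of valuation $\alpha$ form, with $0$, an $L$-subspace of $K$. Let $m(\alpha)$ be
its dimension. Filtering $kP$ by $\nu$ gives $\sum_\alpha m(\alpha)=\dim P$.

Fix $i$. On each line of $\Z^d$ parallel to the $i$-th axis, choose a point $\alpha$ where $m$
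is largest. Choose also $m(\alpha)$ elements of $kP$ of valuation $\alpha$ whose leading
coefficients are independent over $L$. All these elements together are independent over
$k(t_i)=k(f_i)$. Indeed, a nonzero element of this field has its valuation on the $i$-th axis
and its leading coefficient in $L$. So the lowest terms of a linear combination come from a
single line, and they cannot cancel. The number of chosen elements is therefore at most $r$.
With $\Sigma_a=\{\alpha:m(\alpha)\geq a\}$, this reads $\sum_{a\geq1}|\pi_i\Sigma_a|\le r$.

Summing over the nonempty $\Sigma_a$, and using the Loomis--Whitney and arithmetic--geometric
mean inequalities, we get
\begin{align*}
 \dim P=\sum_a|\Sigma_a|\le|\Sigma_1|^{1/d}\sum_a|\Sigma_a|^{1-1/d}
 \le|\Sigma_1|^{1/d}\,\frac1d\sum_{a,i}|\pi_i\Sigma_a|\le|\Sigma_1|^{1/d}\,r .
\end{align*}
Finally, if $c$ is a leading coefficient for $P$ at $\alpha\in\Sigma_1$, then
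$g_1c,\dots,g_sc$ are independent leading coefficients for $\sum g_aP$ at $\alpha$. Hence
$\dim\sum g_aP\geq s|\Sigma_1|$.
\end{proof}

\begin{prop}\label{prop:bound}
There is a constant $C$ such that
\begin{align}
 [F:\C(f_1,\dots,f_d)]\le C
\end{align}
whenever $f_1,\dots,f_d$ are algebraically independent and taken among the $\sigma^j\mu_i$,
$j\in\Gamma$. In particular, $F$ is a finite extension of $\C(\mu)$.
\end{prop}

\begin{proof}
Let $h_1,\dots,h_{|W|}$ be a basis of $F$ over $F_0$, and put
\begin{align}\label{eq:tP}
 \tP_N=\sum_ah_aP_N .
\end{align}
There are positive constants $c_1,c_2,c_3$ such that, for large $N$, the dimension of $\tP_N$
lies between $c_1N^d$ and $c_2N^d$, and its span over each $\C(\mu_i)$ has dimension at most
$c_3N^{d-1}$. Since $\tR=\sum h_a\cS$ is a ring, Proposition~\ref{prop:action} shows that
every element of $\tR$ maps most of $\tP_N$ into $\tP_N$. As $\hT_j$ is injective,
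$\hT_j\tP_N$ contains most of $\tP_N$. Moreover, the span of $\hT_j\tP_N$ over
$\C(\sigma^j\mu_i)$ is $\hT_j\bigl(\C(\mu_i)\tP_N\bigr)$. Its dimension is at most
$c_3N^{d-1}$, \emph{whatever $j$ is}.

Let $f_l=\sigma^{j_l}\mu_{i_l}$, and let $g_1,\dots,g_s\in F$ be independent over $\C(f)$. The
space
\begin{align*}
 P=\bigl\{v\in\tP_N\cap\hT_{j_1}\tP_N\cap\dots\cap\hT_{j_d}\tP_N:\
 g_1v,\dots,g_sv\in\tP_N\bigr\}
\end{align*}
is most of $\tP_N$. Applying \eqref{eq:LW} to it gives
\begin{align*}
 c_2N^d\geq s\left(\frac{c_1N^d-o(N^d)}{c_3N^{d-1}}\right)^d .
\end{align*}
Letting $N\to\infty$, we obtain $s\le c_2(c_3/c_1)^d$.
\end{proof}

\section{Connection with commutative algebraic groups}\label{sec:groups}

A group of birational transformations of a complex projective variety $\cX$ is said to have
bounded degree if the graphs of its elements have bounded degree for an ample class on
$\cX\times\cX$. This property does not depend on the class or on the projective model. We use
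two classical results.
\begin{itemize}
\item Weil's regularization theorem \cite{Weil}, in the form given in
\cite[Section 2]{Cantat}: a group of bounded degree acts by automorphisms on some smooth
projective variety $\cX'$ birational to $\cX$. As cycles of bounded degree form finitely many
families, the group then meets only finitely many components of $\operatorname{Aut}\cX'$.
\item Rosenlicht's theorem \cite{Rosenlicht}: an algebraic group that acts on an irreducible
variety with no nonconstant invariant rational function has an open orbit.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cX$ be the normalization of $(\mathbb{P}^1)^d$ in the finite extension $F$ of $\C(\mu)$.
The pull-back $H$ of $\mathcal{O}(1,\dots,1)$ is ample. The group $\Gamma$ acts faithfully on
$\cX$ by birational transformations. For the sum of the two pull-backs of $H$ to
$\cX\times\cX$, the graph of $\sigma^j$ has degree
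\begin{align}
 d!\,\sum\,[F:\C(f_1,\dots,f_d)],
\end{align}
where the sum is over the algebraically independent choices of $d$ entries from the list
$\mu_1,\dots,\mu_d,\sigma^j\mu_1,\dots,\sigma^j\mu_d$. By Proposition~\ref{prop:bound},
$\Gamma$ has bounded degree. Regularize it, and let $G$ be the identity component of its
Zariski closure in $\operatorname{Aut}\cX'$. This is a connected commutative algebraic group.
The subgroup $\Gamma_0=\Gamma\cap G$ is dense in $G$ and has finite index in $\Z^d$.

Suppose that a nonconstant $h\in F$ is fixed by $\Gamma_0$. It is then algebraic over the
periodic functions. Since $F$ has transcendence degree $d$, the $\mu_i$ are algebraically
dependent over $\C(h)$, and this contradicts condition (a). So $G$ has an open orbit. As $G$
is commutative and acts faithfully, the stabilizers on this orbit are trivial. Hence
$F\simeq\C(G)$, $\dim G=d$, and $\Gamma_0$ acts by translations.

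Let $\phi$ be the birational transformation of $G$ defined by an element of $\Gamma$ or of
$W$. It normalizes the group $\Gamma_1=[\Gamma:\Gamma_0]\,\Gamma$, which has finite index in
$\Gamma_0$ and is therefore dense in $G$. The domain of $\phi$ is open and $\Gamma_1$-stable,
so it is all of $G$. The identity
\begin{align*}
 \phi(g+g')=\phi(g)+\phi(g')-\phi(0)
\end{align*}
holds for $g'\in\Gamma_1$, hence for all $g'$. Thus $\phi$ is affine. If it comes from
$\Gamma$, it commutes with $\Gamma_1$ and is a translation. This defines $\eta$, and the
embedding $\C(G)\simeq F\subset K$ defines $\zeta$. Statements (i) and (ii) now follow from
Proposition~\ref{prop:structure}.

Assume finally that $P_N\subset\C(\mu)$. By Proposition~\ref{prop:action}, each element of
$F_0$ is a ratio of two elements of $P_N$ for large $N$. So $F_0=\C(\mu)$. Likewise
$\hT_j=r_jT^j$ sends some nonzero element of $\tP_N\subset F$ into $F$, so $r_j\in F$. Define
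$w_*(fT^j)=w(f)T^{wj}$. For $e\in\tR$, the operator $w_*(e)$ acts on $F$ as
$w\circ e\circ w^{-1}$. If $e\in\cS$, it follows that $w_*(e)-e$ vanishes on most of $P_N$,
and so $w_*(e)=e$ by Proposition~\ref{prop:kernel}. Hence $w_*=w$ on $\tR=F\cS$, which proves
(iii).
\end{proof}

\begin{rmk}
The equations \eqref{eq:diff} were used only to obtain \eqref{eq:alpha} for $u=V_l$. The
theorem therefore remains true if $Y_lU_n$ is merely a linear combination of the $X_lU_{n+j}$
with $j$ bounded. This covers operators of Heun type, which act on the $U_n$ by band matrices.
\end{rmk}

\section{The rational functions of one variable}\label{sec:one}

Let now $d=1$ and $\Lambda=\mathbb{N}$. Consider a bispectral family $U_n=u_n(\mu(x))$ with
$u_n$ rational, and with the difference equation $YU_n=\lambda_nXU_n$. In
Theorem~\ref{thm:main} we write $\Gamma=m\Z$, $\eta=\eta(m)$ and $\mu=M(\zeta)$. We identify
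$F$ with the function field of the smooth projective curve $\overline G$, to which the
translations extend.

\begin{thm}\label{thm:one}
Whatever the orders of the recurrence relation and of the difference equation, the following
statements hold.
\begin{itemize}
\item[(i)] Up to a translation of $\zeta$ and a M\"obius transformation of $\mu$, one of these
five cases occurs:
\begin{center}
\begin{tabular}{c|ccccc}
$G$&$\C$&$\C$&$\C^*$&$\C^*$&elliptic curve\\ \hline
$W$&$1$&$\pm1$&$1$&$\pm1$&$\pm1$\\
$M$&$\zeta$&$\zeta^2$&$\zeta$&$\zeta+\zeta^{-1}$&$\wp(\zeta)$
\end{tabular}
\end{center}
\item[(ii)] One has $Y'U_n=\lambda_nX'U_n$ for some $X',Y'\in F[T^m]$ with
$X'^{-1}Y'=X^{-1}Y$.
\item[(iii)] The poles of all the $u_n$ lie in finitely many sets $M(p+\Z\eta)$, with
$p\in\overline G$.
\item[(iv)] The eigenvalues $\lambda_n$ lie in finitely many sets $\rho(p+\Z\eta)$, with
$p\in G$ and $\rho$ a rational function on $G$.
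\end{itemize}
\end{thm}

\subsection{The grid and the difference equation}

\begin{proof}[Proof of (i) and (ii)]
We have $W\subset GL(\Gamma)=\{\pm1\}$. If $-1\in W$, it acts as $g\mapsto c-g$, and a
translation makes $c=0$. The list follows from $\C(\mu)=F^W$, which also excludes an elliptic
curve with $W=1$.

Next, observe that
\begin{align}\label{eq:finite}
 \dim_\C(F\cap\ker A)<\infty\quad\text{for every nonzero }A\in\cR .
\end{align}
Indeed, $\cR/\cR A$ has finite dimension over $K$, so $A$ has a nonzero left multiple in
$K[T^m]$, say of degree $s$ in $T^m$. Any $s+1$ solutions in $F$ then have a vanishing
Casoratian with step $m$. They are thus dependent over the fixed field of $\sigma^m$ in $F$,
which is $\C$.

By Theorem~\ref{thm:main}, $X^{-1}Y=X_0^{-1}Y_0$ with $X_0,Y_0\in F[T^m]$. Choose nonzero
$A,B\in\cR$ with $AX_0=BX$. Then $AY_0=BY$, so $A$ annihilates all the functions
$(Y_0-\lambda_nX_0)U_n\in F$. By \eqref{eq:finite} they span a finite-dimensional space, and
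this space is annihilated by some nonzero $A'\in F[T^m]$. Take $X'=A'X_0$ and $Y'=A'Y_0$.
\end{proof}

\subsection{The poles}

\begin{proof}[Proof of (iii)]
By \eqref{eq:finite}, Proposition~\ref{prop:kernel} holds here with $O(1)$ in place of $o(N)$.
The bounds in Proposition~\ref{prop:rank} are also $O(1)$. The proof of
Proposition~\ref{prop:action} can therefore be repeated modulo sequences of bounded rank. It
follows that $T^m$ maps a subspace of bounded codimension of $\tP_N$ into $\tP_N$. The sum
\eqref{eq:tP} is now direct, so $\dim\tP_N=|W|(N+1)$.

Let $D_N$ be the least effective divisor on $\mathbb{P}^1$ that bounds the poles of
$u_0,\dots,u_N$. For large $N$, relation \eqref{eq:rec} gives
$(b-c\mu)U_{N+1}\in P_N+\mu P_N$ with $(b,c)\neq(0,0)$. Hence $D_{N+1}\le D_N+[b/c]$. Put
$\Delta_N=M^*D_N+\Delta'$, where the effective divisor $\Delta'$ bounds the poles of the
$h_a$. Then $\tP_N$ lies in the Riemann--Roch space $L(\Delta_N)$, and
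$\deg\Delta_N\le|W|N+O(1)$.

Let $\Delta^\eta_N$ be the pull-back of $\Delta_N$ under translation by $\eta$. The space
\begin{align*}
 L\bigl(\min(\Delta_N,\Delta_N^\eta)\bigr)\supset\tP_N\cap T^m\tP_N
\end{align*}
has dimension at least $|W|N-O(1)$. So $\deg\Delta_N-\deg\min(\Delta_N,\Delta_N^\eta)$ is
bounded. Each infinite orbit $p+\Z\eta$ that meets the support of $\Delta_N$ contributes at
least $1$ to this difference. The only finite orbits are the points of
$\overline G\setminus G$, of which there are at most two. As the $\Delta_N$ increase, their
supports all lie in finitely many orbits.
\end{proof}

\subsection{The eigenvalues}

\begin{proof}[Proof of (iv)]
We use the standard way of bounding the poles of rational solutions \cite{Abramov}. After
multiplying on the left by a power of $T^m$, write
\begin{align}
 Y'-\lambda X'=\sum_{l=0}^sc_l\,T^{ml},\qquad c_l=a_l-\lambda b_l,\quad a_l,b_l\in F,
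\end{align}
with $(a_l,b_l)\neq(0,0)$ for $l=0$ and $l=s$. For these two values of $l$, view
$\rho_l=a_l/b_l$ as a map $\overline G\to\mathbb{P}^1$, possibly constant. By (iii), the poles
in $G$ of all the $U_n$ lie in a finite union $\Omega$ of orbits.

Suppose that $\lambda=\lambda_n$ is not in $\rho_0(\Omega)\cup\rho_s(\Omega)$. At each point
of $\Omega$ the order of $c_l$ is at least the smaller of the orders of $a_l$ and $b_l$, with
equality for $l=0,s$. So the poles on $\Omega$ of all the $c_l/c_0$ and $c_l/c_s$ are bounded
by an effective divisor $\Delta$ that does not depend on $n$. Let $\pi(p)\geq0$ be the order
of the pole of $U_n$ at $p\in\Omega$. The difference equation gives
\begin{align*}
 \pi(p)\le\Delta(p)+\max_{0<l\le s}\pi(p+l\eta),\qquad
 \pi(p+s\eta)\le\Delta(p)+\max_{0\le l<s}\pi(p+l\eta).
\end{align*}
Since $\pi$ has finite support, induction from the two ends of each orbit yields
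\begin{align}
 \pi(p)\le\min\Bigl(\sum_{l\geq0}\Delta(p+l\eta),\ \sum_{l\geq s}\Delta(p-l\eta)\Bigr).
\end{align}
The right-hand side has finite support and does not depend on $n$.

It remains to examine the points of $\overline G\setminus G$. We treat $\zeta=\infty$, the
point $\zeta=0$ for $G=\C^*$ being similar. There is an integer $e$ such that, for all
$l\in\Z$,
\begin{align*}
 X'\zeta^l=\chi_0(l)\,\zeta^{l+e}+O(\zeta^{l+e-1}),\qquad
 Y'\zeta^l=\chi_1(l)\,\zeta^{l+e}+O(\zeta^{l+e-1}).
\end{align*}
Here $\chi_0,\chi_1$ are not both identically zero. They are polynomials in $l$ if $G=\C$, and
in $q^l$ if $G=\C^*$ and $\eta=q$. If $U_n$ has a pole of order $l$ at $\infty$, then
$\chi_1(l)=\lambda_n\chi_0(l)$. So either $l$ is one of the finitely many common zeros of
$\chi_0$ and $\chi_1$, or $\lambda_n=\chi_1(l)/\chi_0(l)$, which is the value at $l\eta$ of a
fixed rational function on $G$.

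We have thus found finitely many sets of the required form such that, when $\lambda_n$ is in
none of them, $U_n$ lies in a fixed Riemann--Roch space. By linear independence this happens
for only finitely many $n$, and these eigenvalues are covered by finitely many more sets.
\end{proof}

\begin{rmk}
All five cases of Theorem~\ref{thm:one} occur. When the truncation parameter is taken generic,
they are realized in turn by the rational functions of Hahn type \cite{TVZ}, the ${}_9F_8$
functions \cite{Wilson}, the functions of $q$-Hahn type \cite{BGVZ}, the ${}_{10}\phi_9$
functions \cite{Wilson} and the elliptic functions \cite{SZ,Essays}. In the $q$-Hahn case,
$X^{-1}Y$ is the generator $V$ of the meta-$q$-Hahn algebra of \cite{BGVZ}. It has degree one
in $T$, so $m=1$, and $\cE$ is the skew field of all fractions of $q$-difference operators
with coefficients rational in $q^x$.
\end{rmk}

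\section{Conclusion}

We have shown that bispectrality through GEVP forces the shifts of the grid to be translations
on a commutative algebraic group, for equations of any order and in any number of variables.
For rational functions, the bispectral operators always generate the whole skew field of
$W$-invariant fractions of difference operators on this group. In one variable there are five
types of such skew fields, all met already with three-term equations, and the poles and
eigenvalues follow the same curve and the same step as the grid.

Several questions are left open. The arguments need infinitely many functions and meromorphic
coefficients. They do not apply to an isolated finite family, or to grids of Bannai--Ito type,
which are defined separately on even and odd integers. We have not listed the families that
live on each grid, and we have not determined the coefficients of their recurrence relations.
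Finally, for $d\geq2$ we do not know which pairs $(G,W)$ occur. It would be of particular
interest to decide whether a bispectral family exists on an abelian variety that is not
isogenous to a product of elliptic curves.

\end{document}
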